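\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{A Short Proof of Lu's Bound on the $p$-Spectral Radius of Hypergraphs with $m$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\geq 2$ and $p\geq 1$. The $p$-spectral radius $\rho_p(H)$ of an $r$-uniform hypergraph $H$ is the largest value of $r\sum_{e\in E(H)}\prod_{v\in e}x_v$ on the unit sphere of the $p$-norm. Confirming a conjecture of Nikiforov, Lu showed that if $H$ has $m=\binom{s}{r}$ edges, where $s\geq r-1$ is real, then
$$\rho_p(H)\leq \frac{rm}{s^{r/p}},$$
and that, up to isolated vertices, only complete hypergraphs attain the bound. We give a short self-contained proof for all $r$, $m$ and $p$, including the case of equality. We draw random vertices until $r$ different ones have appeared, and use the fact that they form an edge with probability at most $1$. The only other tools are the AM--GM inequality, the convexity of powers, and the geometric series.
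\end{abstract}

\textsl{keywords:} $p$-spectral radius, uniform hypergraph, Lagrangian, Frankl--F\"uredi conjecture, coupon collecting

\section{History}

Throughout, $r\geq 2$ is an integer and $H=(V,E)$ is an $r$-uniform hypergraph, so $E$ is a family of $r$-element subsets of a finite nonempty set $V$. For $\mathbf{x}\in\mathbb{R}^V$ and $e\subseteq V$, put $x_e=\prod_{v\in e}x_v$. For real $p\geq 1$, write $S_p^+$ for the set of $\mathbf{x}\in\mathbb{R}^V$ with nonnegative entries and $\sum_{v}x_v^p=1$. The \emph{$p$-spectral radius} and the \emph{Lagrangian} of $H$ are
$$\rho_p(H)=\max_{\mathbf{x}\in S_p^+}\ r\sum_{e\in E}x_e
\qquad\text{and}\qquad
\mu(H)=\frac{\rho_1(H)}{r}=\max_{\mathbf{x}\in S_1^+}\ \sum_{e\in E}x_e .$$
Allowing negative entries would not change these maxima, since taking absolute values decreases no $x_e$. The parameter $\rho_p$ goes back to Keevash, Lenz and Mubayi \cite{KLM}, and its theory was developed by Nikiforov \cite{Nik14}. The value $\rho_r(H)$ is the spectral radius of the adjacency tensor of $H$.

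The polynomial $\binom{s}{r}=s(s-1)\cdots(s-r+1)/r!$ increases strictly from $0$ to $\infty$ on $[r-1,\infty)$. Hence each $m\geq 0$ equals $\binom{s}{r}$ for exactly one real $s\geq r-1$.

How large can $\rho_p(H)$ be when $H$ has $m$ edges? For the spectral radius of graphs ($p=r=2$), Brualdi and Hoffman \cite{BH} showed that the complete graph is optimal when $s$ is an integer. Stanley \cite{Stanley} obtained the bound $(\sqrt{8m+1}-1)/2$ for every $m$, and Rowlinson \cite{Row} found the optimal graphs for every $m$. Bai and Lu \cite{BL} extended Stanley's bound to all $p=r\geq 2$.

For the Lagrangian ($p=1$), the theorem of Motzkin and Straus \cite{MS} answers the question for graphs. Frankl and F\"uredi \cite{FF} conjectured that for every $r$ an initial segment of the colexicographic order is optimal. The \emph{principal case} of their conjecture is the one in which $s$ is an integer, so that this segment is the complete hypergraph $K_s^r$. It was proved by Talbot \cite{Talbot} for $r=3$, and by Tyomkyn \cite{Tyomkyn} for $r\geq 4$ and large $s$. Gruslys, Letzter and Morrison later showed that the full conjecture fails for each $r\geq 4$ \cite{GLM1} and holds for $r=3$ and large $m$ \cite{GLM2}.

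Nikiforov \cite{Nik18} conjectured the following extension of the principal case to real $s$, and verified it for $r\leq 5$ and for $s\geq 4(r-1)(r-2)$. Lu \cite{Lu} proved it in general. An independent proof for large $s$ is given in \cite{GLM2}.

\begin{theorem}[Lu \cite{Lu}]\label{t1}
If an $r$-uniform hypergraph $H$ has $m=\binom{s}{r}$ edges, where $r\geq 2$ and $s\geq r-1$ is real, then
$$\mu(H)\leq ms^{-r}.$$
The bound is attained exactly when $s$ is an integer and $H$ is $K_s^r$ up to isolated vertices.
\end{theorem}

By a power-mean argument of Nikiforov \cite{Nik14}, the result carries over to every $p$.

\begin{theorem}[Lu \cite{Lu}]\label{t2}
Under the hypotheses of Theorem~\ref{t1}, for every real $p\geq 1$,
$$\rho_p(H)\leq \frac{rm}{s^{r/p}}.$$
The bound is attained exactly when $s$ is an integer and $H$ is $K_s^r$ up to isolated vertices.
\end{theorem}

Lu's proof is the only earlier one we know that covers all $r$ and $m$. It is an induction on both parameters. Edge shifting and Lov\'asz's form of the Kruskal--Katona theorem produce a vertex of maximum weight and large degree. The eigen-equations at that vertex then reduce the problem to an inequality involving the inverse of $s\mapsto\binom{s}{r}$, which takes several pages of estimates on first and second derivatives. The proof below uses no induction, shifting, shadows, eigen-equations or derivatives. Both the bound and the case of equality are read off from the single chain of inequalities \eqref{eq:chain}.

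The closest earlier argument is the proof of the density Tur\'an theorem by Chao and Yu \cite[Section~2]{CY2}. They also draw an infinite sequence of independent vertices, bound the probability of an event of each length from below by convexity, and sum a geometric series. Their events are stars in a graph without large cliques, while ours record the moment at which the $r$-th different vertex appears. Obtaining the factors of $\binom{s}{r}$ by exposing an edge one vertex at a time was suggested by their entropy proof of Lov\'asz's theorem \cite{CY1}. Nikiforov \cite{Nik18} had already applied convexity to the $m$ numbers $x_e$, with the function $t\log t$. Two of our lemmas are classical. Lemma~\ref{count} is the generating function of the Stirling numbers of the second kind \cite[Section~1.9]{EC1}, familiar from coupon collecting, and Lemma~\ref{key} is a weighted case of Kraft's inequality for prefix-free codes \cite{Kraft}. We prove everything that we use.

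Section 2 contains three lemmas on words, and Section 3 deduces the two theorems.

\section{Lemmas on words}

A \emph{word} is a finite sequence $w=w_1\cdots w_k$ of vertices, called its \emph{letters}. For $\mathbf{x}\in\mathbb{R}^V$, its \emph{weight} is $x_w=x_{w_1}\cdots x_{w_k}$.

\begin{definition}
Let $e$ be a set of $r$ vertices. An \emph{$e$-word} is a word whose set of letters is $e$ and whose last letter occurs only once. Let $W_k(e)$ be the set of $e$-words of length $k$, and let $N_k=|W_k(e)|$.
\end{definition}

For example, if $e=\{a,b\}$, then the $e$-words are $ab,\ ba,\ aab,\ bba,\ aaab,\ bbba$, and so on. The number $N_k$ is the same for every $r$-set $e$. It is zero for $k<r$ and, because $r\geq 2$, positive for all $k\geq r$.

\begin{lemma}\label{count}
For every real $s>r-1$,
$$\sum_{k\geq r}N_ks^{-k}=\binom{s}{r}^{-1}.$$
\end{lemma}

\begin{proof}
Marking the first occurrence of each letter writes an $e$-word uniquely as
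$$v_1\,u_1\,v_2\,u_2\cdots v_{r-1}\,u_{r-1}\,v_r,$$
where $v_1,\ldots,v_r$ is an ordering of $e$ and $u_j$ is a possibly empty word with letters in $\{v_1,\ldots,v_j\}$. Conversely, every such expression is an $e$-word. There are $r!$ orderings, and $j^\ell$ choices for $u_j$ of length $\ell$. Therefore
\[
\sum_{k\geq r}N_ks^{-k}
=\frac{r!}{s^r}\prod_{j=1}^{r-1}\sum_{\ell\geq 0}\Big(\frac{j}{s}\Big)^{\ell}
=\frac{r!}{s(s-1)\cdots(s-r+1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{mean}
For every nonnegative $\mathbf{x}$, every $r$-set $e$ and every $k\geq r$,
$$\sum_{w\in W_k(e)}x_w\geq N_k\,x_e^{k/r}.$$
If $x_e>0$ and equality holds for $k=r+1$, then $\mathbf{x}$ is constant on $e$.
\end{lemma}

\begin{proof}
The words of $W_k(e)$ have $kN_k$ letters in all, counted with repetition. Since $W_k(e)$ is invariant under the permutations of $e$, each vertex of $e$ accounts for exactly $kN_k/r$ of them. So the geometric mean of the $N_k$ weights $x_w$ is $x_e^{k/r}$, and the AM--GM inequality gives the bound.

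Equality forces these weights to be equal. For each $v\in e$, the word $vv$ followed by the other $r-1$ vertices of $e$ lies in $W_{r+1}(e)$ and has weight $x_vx_e$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{key}
For every $r$-uniform hypergraph $H=(V,E)$ and every $\mathbf{x}\in S_1^+$,
$$\sum_{k\geq r}\ \sum_{e\in E}\ \sum_{w\in W_k(e)}x_w\leq 1.$$
\end{lemma}

\begin{proof}
Draw vertices independently, choosing $v$ with probability $x_v$ each time. Stop as soon as $r$ different vertices have appeared, if this ever happens. An $e$-word $w$ has $r$ different letters, and each of its proper initial segments has fewer. Hence $x_w$ is the probability that the process stops having drawn exactly the word $w$. The triple sum is therefore the probability that the process stops and the $r$ vertices seen form an edge of $H$.
\end{proof}

\section{Proof of Theorem \ref{t1} and Theorem \ref{t2}}

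If $m=0$, then $s=r-1$, both sides of each bound vanish, and $H$ is the edgeless hypergraph $K_{r-1}^r$ up to isolated vertices. So assume $m\geq 1$, and hence $s\geq r$.

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $\mu:=\mu(H)\geq ms^{-r}$. We show that $\mu=ms^{-r}$ and that $H$ is $K_s^r$ up to isolated vertices. Choose $\mathbf{x}\in S_1^+$ with $\sum_{e\in E}x_e=\mu$. Then
\begin{equation}\label{eq:chain}
\begin{aligned}
1&\geq \sum_{k\geq r}\ \sum_{e\in E}\ \sum_{w\in W_k(e)}x_w
   &&\text{by Lemma \ref{key}}\\
 &\geq \sum_{k\geq r}N_k\sum_{e\in E}x_e^{k/r}
   &&\text{by Lemma \ref{mean}}\\
 &\geq \sum_{k\geq r}N_k\,m\Big(\frac{\mu}{m}\Big)^{k/r}
   &&\text{since $t^{k/r}$ is convex on $[0,\infty)$}\\
 &\geq \sum_{k\geq r}N_k\,m\,s^{-k}
   &&\text{since $\mu\geq ms^{-r}$}\\
 &=1
   &&\text{by Lemma \ref{count}.}
\end{aligned}
\end{equation}
Thus every series in \eqref{eq:chain} has sum $1$. The second, third and fourth inequalities hold for each $k$ separately, so they are equalities for each $k$.

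Take $k=r+1$, and recall that $N_{r+1}>0$. Equality in the fourth inequality gives $\mu=ms^{-r}$, which proves the bound. Equality in the third gives $x_e=\mu/m=s^{-r}$ for every edge $e$, because $t^{(r+1)/r}$ is strictly convex. Equality in the second now shows, by Lemma~\ref{mean}, that $\mathbf{x}$ is constant on every edge. Hence $x_v=1/s$ for every non-isolated vertex $v$.

Let $q\geq r$ be the number of non-isolated vertices. The entries of $\mathbf{x}$ sum to $1$, so $q\leq s$, and
$$\binom{s}{r}=m\leq\binom{q}{r}\leq\binom{s}{r}.$$
Therefore $s=q$ is an integer, and all $r$-subsets of these $q$ vertices are edges.

Conversely, if $H$ is $K_s^r$ up to isolated vertices, then weight $1/s$ on each vertex of $K_s^r$ and weight $0$ elsewhere attain $ms^{-r}$.
\end{proof}

The passage to general $p$ is Nikiforov's \cite{Nik14}, as in \cite{Lu}.

\begin{proof}[Proof of Theorem \ref{t2}]
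Choose $\mathbf{x}\in S_p^+$ with $r\sum_{e\in E}x_e=\rho_p(H)$. The vector $(x_v^p)_{v\in V}$ lies in $S_1^+$. By the convexity of $t^p$ and Theorem~\ref{t1},
$$\Big(\frac{\rho_p(H)}{rm}\Big)^p
=\Big(\frac1m\sum_{e\in E}x_e\Big)^p
\leq\frac1m\sum_{e\in E}x_e^p
\leq\frac{\mu(H)}{m}\leq s^{-r}.$$
This is the required bound. If it is attained, then $\mu(H)=ms^{-r}$, so by Theorem~\ref{t1} the number $s$ is an integer and $H$ is $K_s^r$ up to isolated vertices. Conversely, for such $H$, weight $s^{-1/p}$ on each vertex of $K_s^r$ and weight $0$ elsewhere attain $rm/s^{r/p}$.
\end{proof}

\end{document}
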